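# Existence of fronts of every amplitude for the Kuramoto–Sivashinsky equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Michelson equation $y'''+y'+y^2/2=c^2$, which governs the steady and travelling waves of the Kuramoto–Sivashinsky equation. We prove that for every $c>0$ it has an odd solution joining $\sqrt2\,c$ to $-\sqrt2\,c$. Such fronts were previously known for large $c$, for small $c$, and near a few special values. For $c\ge1/\sqrt2$ we obtain a front with a single zero, and for $c\le1/\sqrt2$ we obtain at least two fronts. The proof is a shooting argument on a two-dimensional unstable manifold. The number of oscillations to be followed is not bounded uniformly in $c$, and we control them by comparing each monotone piece of a solution with its reflection. No computer assistance is used.

**Contents.** 1 Introduction · 2 Preliminaries · 3 Analysis of admissible laps · 4 Shooting argument for $\kappa\ge1/2$ · 5 Oscillatory solutions · 6 Shooting argument for $\kappa\le1/2$ · A Analysis of the linearised equation

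## 1 Introduction

This paper concerns the existence of solutions of
$$y'''+y'+\tfrac12y^2=c^2,\qquad c>0, \tag{1.1}$$
with the limits
$$y(x)\to\sqrt2\,c\ \text{ as }x\to-\infty,\qquad y(x)\to-\sqrt2\,c\ \text{ as }x\to+\infty. \tag{1.2}$$
We call such solutions *fronts*. The problem comes from the Kuramoto–Sivashinsky equation
$$\varphi_t+\varphi_{xxxx}+\varphi_{xx}+\tfrac12\varphi_x^2=0, \tag{1.3}$$
derived in [9] for phase waves in reaction–diffusion systems and in [16] for flames. The function $\varphi=-c^2t+\int_0^xy$ solves (1.3) exactly when $y$ solves (1.1). Under (1.2) it describes a conical, or V-shaped, flame moving at speed $c^2$. The slope $v=\varphi_x$ satisfies
$$v_t+vv_x+v_{xx}+v_{xxxx}=0, \tag{1.4}$$
and fronts are the shock profiles of this equation.

The problem was studied by Michelson [13]. He proved that for large $c$ there is a unique front; for the limiting equation as $c\to\infty$ see Kopell and Howard [8] and McCord [12]. His computations, and those of Lau [10], indicate that fronts exist at every speed and that there are infinitely many when $c^2$ is below about $1.6$.

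Rigorous results outside the range of large $c$ are local in the parameter. Troy [17] obtained odd fronts for $c=1$, and Jones, Troy and MacGillivary [6] treated small $c$. Ibáñez and Rodríguez [5] treated the value $c\approx0.8495$, at which (1.1) has an explicit solution; see also [1]. Computer-assisted proofs give infinitely many fronts for $c=1$ [18], further connecting orbits for parameters somewhat below $1$ [19], and a cascade of bifurcations of fronts near $c\approx1.2662$ [7]. To our knowledge, existence for all $c$ has remained open. We prove the following.

**Theorem 1.1.** *For every $c>0$ the problem (1.1)–(1.2) has an odd solution with $y'(0)<0$. Moreover:*

*(i) If $c\ge1/\sqrt2$, this solution can be chosen positive on $(-\infty,0)$.*

*(ii) If $c\le1/\sqrt2$, there is also an odd solution with $y'(0)>0$.*

The two solutions in (ii) are not translates of each other, since a function that is odd about two points is periodic. By Galilean invariance we obtain:

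**Corollary 1.2.** *For all real $v_->v_+$, equation (1.4) has a travelling wave of speed $(v_-+v_+)/2$ with limits $v_\pm$ at $\pm\infty$. Equation (1.3) has an even conical solution of every speed $c^2>0$.*

We now describe the proof. Equation (1.1) is invariant under $y(x)\mapsto-y(-x)$. It is therefore enough to find a solution that tends to $\sqrt2\,c$ at $-\infty$ and passes through a point where $y=y''=0$. Up to translation, the solutions with this limit form a one-parameter family, and they leave the equilibrium with growing oscillations. We cut each of them into its monotone pieces, which we call *laps*. The value of $y''$ at the zero of a lap is its *bias*, and we look for a lap with zero bias.

There are two obstacles. First, laps may degenerate as the shooting parameter varies. A Lyapunov function prevents this while $y\ge0$, but for small $c$ the solutions change sign many times before the bias can vanish. Second, a solution might oscillate forever with positive bias. This cannot be excluded by a global Lyapunov function, since (1.1) has periodic solutions.

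For $c\ge1/\sqrt2$ we avoid both obstacles. We show that a solution that touches zero from above crosses zero with negative bias on its next descent. The shooting can then be done within $\{y\ge0\}$.

For $c\le1/\sqrt2$ we compare the values of $|y'|$ at opposite levels of a lap. For the laps that occur in the shooting, positive bias forces $|y'|$ to be larger at the positive level. Consequently the Lyapunov function, although not monotone, increases from each extremum to the next, and no lap degenerates before a bias vanishes. A solution oscillating forever with positive bias would then accumulate on an odd periodic solution. We rule this out by linearising around that solution.

Section 2 collects the identities and the facts about the unstable manifold that we need. Section 3 contains the reflection argument, and Section 4 treats $c\ge1/\sqrt2$. Endless oscillation is excluded in Section 5, using a linear computation given in Appendix A. The proof of Theorem 1.1 is completed in Section 6.

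We close with some related work. Following critical points as a parameter varies is the method of topological shooting; see [17] and the book of Peletier and Troy [14]. Cuesta and Velázquez [2] combine shooting along an invariant manifold with an exclusion of oscillations through relations between consecutive extrema, for a third order thin-film equation. Our comparison of a lap with its reflection is in the spirit of the method of moving planes [4], with the dependent variable as coordinate. The function $\Phi$ below is the classical quadratic form for third order linear equations, as in [11]. Connections from $-\sqrt2\,c$ to $\sqrt2\,c$, which join one-dimensional manifolds, are a different problem; see [3], [15] and [19].

## 2 Preliminaries

### 2.1 Rescaling and monotone quantities

With $y=\sqrt2\,c\,u$ and $\kappa=c/\sqrt2$, equation (1.1) becomes
$$u'''+u'=\kappa(1-u^2). \tag{2.1}$$
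The value $c=1/\sqrt2$ corresponds to $\kappa=1/2$. If $u(x)$ is a solution, so is its *reflection* $-u(-x)$. By uniqueness, a solution with $u(x_0)=u''(x_0)=0$ is odd about $x_0$.

Define $\nu>0$ by $\nu^3+\nu=2\kappa$. We use four auxiliary functions, whose derivatives follow directly from (2.1):
$$w=u''+u,\qquad w'=\kappa(1-u^2), \tag{2.2}$$
$$H=u''^2+u'^2-2\kappa(1-u^2)u',\qquad H'=4\kappa uu'^2, \tag{2.3}$$
$$\Phi=u'^2-2(u-1)u''-(u-1)^2,\qquad \Phi'=2\kappa(u+1)(u-1)^2, \tag{2.4}$$
$$Z=-u''+\nu u'-(1+\nu^2)(u-1),\qquad Z'+\nu Z=\kappa(u-1)^2. \tag{2.5}$$
Note that $H=u''^2$ wherever $u'=0$. In particular $H=0$ at both equilibria.

### 2.2 Laps

A *turning point* is a point where $u'=0$ and $u''\ne0$. We identify it with the corresponding point $(u,0,u'')$ of phase space. The *lap* issuing from a turning point $x_0$ is the restriction of $u$ to the maximal interval $(x_0,x_1)$ on which $u$ is defined and $u'\ne0$. A lap is either ascending or descending.

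A lap is *regular* if $x_1$ is a turning point. We then denote its extreme values by $m<M$, and call it *positive* if $m>0$. A lap *crosses zero* if $u$ vanishes in $(x_0,x_1)$, and its *bias* is the value of $u''$ at that zero. A lap with zero bias is called *symmetric*. By oddness, a symmetric lap is regular, has $m=-M$, and has the same value of $H$ at both ends.

By the implicit function theorem, being regular and crossing zero are open conditions on the initial turning point. The final turning point and the bias depend smoothly on the initial one.

Along a lap we use the level $s=u$ as independent variable. We write $w[s]$, $H[s]$ and $u''[s]$ for the values at level $s$, and we set $p(s)=|u'|$ and $\psi=p^2$. Then
$$\psi'(s)=2u''[s]=2(w[s]-s),\qquad \psi''(s)=\pm\frac{2\kappa(1-s^2)}{p(s)}-2, \tag{2.6}$$
with the upper sign on ascending laps. On either of the two laps adjacent to a minimum $-\ell$, integration gives
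$$\psi(s)=\ell^2-s^2+2\int_{-\ell}^sw[r]\,dr. \tag{2.7}$$

**Lemma 2.1.** *(i) At a point where $H>0$ and $u''=0$ we have $u'u'''<0$.*

*(ii) A lap on which $u$ is bounded either ends at a finite point where $u'=0$, or tends to an equilibrium as $x\to\infty$.*

*(iii) Suppose that $H>0$ at some point of a lap, possibly the initial one, and that $u\ge0$ on the rest of the lap. Then the lap is regular.*

**Proof.** Where $u''=0$ we have $u'u'''=\kappa(1-u^2)u'-u'^2=-(H+u'^2)/2$. This gives (i).

If $u$ is bounded, (2.1) is a linear equation for $u'$ with bounded forcing, so there is no blow-up. If moreover $x_1=\infty$, then $u$ has a limit, and $u'$, $u''$ are bounded by interpolation on unit intervals. The $\omega$-limit set is then a nonempty invariant set on which $u$ is constant, so it is an equilibrium. This proves (ii).

In (iii), $u$ is bounded on the lap. This is clear for a descending lap. On an ascending lap $w$ decreases once $u>1$, so that $\psi'(s)\le2(C-s)$, and $\psi\ge0$ bounds $s$. By (2.3), $H$ stays above a positive constant on the rest of the lap. Hence, by (ii), the lap ends at a point where $u'=0$ and $u''^2=H>0$. ∎

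### 2.3 The unstable manifold

The characteristic polynomial of (2.1) at $u=1$ is
$$\mu^3+\mu+2\kappa=(\mu+\nu)(\mu^2-\nu\mu+1+\nu^2).$$
With $z=u-1$, the local unstable manifold is therefore a smooth graph
$$z''=g(z,z')=\nu z'-(1+\nu^2)z+O(z^2+z'^2),$$
and the flow on it has an unstable focus. Let $u_\sigma$ be the solution with data $(1+\sigma,0,g(\sigma,0))$ at $x=0$. For small $\sigma>0$ this point is a maximum and a turning point, and we number the laps of $u_\sigma$ starting from it.

We fix $\sigma_0>0$ so small that, for all $\sigma\in(0,\sigma_0]$, the solution $u_\sigma$ is positive on $(-\infty,0]$, its first lap is positive, and $(u_\sigma,u_\sigma',u_\sigma'')\to(1,0,0)$ exponentially as $x\to-\infty$. Since the equilibrium is a focus,
$$\text{for each }N,\text{ the first }N\text{ laps of }u_\sigma\text{ are positive if }\sigma\text{ is small enough.} \tag{2.8}$$
Integrating (2.5) from $-\infty$, we find along $u_\sigma$ that
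$$Z(x)=\kappa\int_{-\infty}^xe^{-\nu(x-r)}(u_\sigma(r)-1)^2\,dr>0. \tag{2.9}$$
This limits the size of a descending lap that has an inflection point at a non-negative level.

**Lemma 2.2.** *Consider a lap of $u_\sigma$ issuing from a maximum $1+h>0$. Suppose that $u''$ vanishes at a point of this lap where $u\ge0$. Then the value of $H$ at the maximum is bounded by a constant depending only on $\kappa$. If $h>0$, then also*
$$h^2\Big(1+\nu^2+\frac\pi2\nu\sqrt{1+\nu^2}\Big)<1+\nu^2+\frac1{\nu^2}. \tag{2.10}$$

**Proof.** On the lap, (2.9) reads
$$-u''>\nu p+(1+\nu^2)(u-1). \tag{2.11}$$
At the given zero of $u''$ we therefore have $u=1-\delta$ with $0<\delta\le1$, and $p<(1+\nu^2)\delta/\nu$. At that point $H\le p^2+2\kappa p$ and
$$\Phi=p^2-\delta^2<1+\nu^2+\nu^{-2}.$$
Both $H$ and $\Phi$ increase from the maximum up to that point. This gives the bound on $H$.

If $h>0$, then (2.6) and (2.11) give, for $0\le z\le h$,
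$$\psi(1+z)\ge(1+\nu^2)(h^2-z^2)+2\nu\int_z^hp(1+r)\,dr.$$
In particular $p(1+r)\ge\sqrt{1+\nu^2}\sqrt{h^2-r^2}$. Inserting this in the integral shows that $\psi(1)$ is at least the left-hand side of (2.10). Since $\Phi=\psi(1)$ at level $1$, (2.10) follows. ∎

## 3 Analysis of admissible laps

Throughout this section $0<\kappa\le1/2$. For an ascending lap that issues from a minimum $-\ell<0$ and crosses zero, we set
$$Q=\inf_{0\le s<\ell}\frac{\psi(-s)}{\ell^2-s^2}=1+\inf_{0\le s<\ell}\frac{\int_s^\ell w[-r]\,dr}{\int_s^\ell r\,dr}. \tag{3.1}$$
The second expression follows from (2.7). It shows that $Q$ depends continuously on the initial turning point.

We call a regular lap *admissible* if it satisfies the following conditions:

* **(A1)** $M+m>0$.
* **(A2)** If $m<0$, the bias is positive.
* **(A3)** If the lap is ascending and $m\le-1$, then $Q>1/2$.

Positive laps are admissible, and symmetric laps are not. The main result of this section says that admissibility can be lost only through a symmetric lap.

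**Proposition 3.1.** *(i) The set of turning points that issue an admissible lap is open in the set of all turning points.*

*(ii) Let $P$ be a turning point in the closure of this set. Suppose that $P$ is either a positive maximum, or a minimum at which an admissible or symmetric lap ends. Then the lap issuing from $P$ is admissible or symmetric.*

The proof rests on the sign of
$$D(s)=\psi(s)-\psi(-s),\qquad s\ge0.$$
For a lap that crosses zero with bias $\alpha$ we have $D(0)=0$ and $D'(0)=4\alpha$. By (2.3), the change of $H$ as $x$ increases across the part of the lap where $|u|\le s$ equals
$$4\kappa\int_0^sr\,\big(p(r)-p(-r)\big)\,dr. \tag{3.2}$$
It is positive if $D>0$ on $(0,s)$.

### 3.1 Descending laps

**Lemma 3.2.** *Suppose that a lap issues from a positive maximum and does not cross zero with negative bias. Then it is admissible or symmetric. If it is admissible, $H$ is strictly larger at its end than at its start.*

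**Proof.** If the lap does not cross zero, the claim follows from Lemma 2.1(iii) and (2.3). It remains to consider positive bias. Let $M$ be the initial value. Let $s_1>0$ be the supremum of those $s<M$ for which $-s$ is an interior level of the lap and $D>0$ on $(0,s]$. By (3.2),
$$H[-s]>H[s]>H[M]>0\qquad\text{for }0<s<s_1.$$
By Lemma 2.1(ii), the level $-s_1$ is thus attained at a finite point, and (3.2) gives $H[-s_1]>H[s_1]$.

By Lemma 2.1(i), $u'''>0$ at any zero of $u''$ between the levels $0$ and $-s_1$. Since $u''[0]>0$, there can be no first such zero. Hence $u''[-s_1]\ge0$.

Suppose that $D(s_1)=0$. Then $u^2$ and $u'$ take the same values at the levels $\pm s_1$, so
$$u''[-s_1]^2-u''[s_1]^2=H[-s_1]-H[s_1]>0.$$
It follows that $D'(s_1)=2(u''[s_1]+u''[-s_1])>0$. This contradicts $D>0$ on $(0,s_1)$.

Thus $D(s_1)>0$. As $\psi(M)=0$, this forces $s_1<M$. By the definition of $s_1$, the lap ends at level $-s_1$, where $u''^2=H[-s_1]>H[M]$. So it is regular, with $M+m=M-s_1>0$. ∎

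### 3.2 Ascending laps

On an ascending lap the preceding comparison gives the opposite sign, and we use (A3) instead. We first show that the non-strict form of (A3) implies the strict one.

**Lemma 3.3.** *Let an admissible or symmetric descending lap end at a minimum $-\ell<-1$. Suppose that the next lap crosses zero with non-negative bias and has $Q\ge1/2$. Then*
$$Q>\frac12\qquad\text{and}\qquad\ell^2Q\ge\frac{18}{25}. \tag{3.3}$$

**Proof.** Suppose first that $\ell\ge6/5$. For $0\le r\le1$ we have $\psi(-r)\ge\ell^2(1-r^2)/2$. We integrate (2.2) backwards from the zero of the lap, where $w\ge0$. The levels below $-1$ contribute with a favourable sign, so
$$w[-s]\ge-\kappa\int_0^{\min(s,1)}\frac{1-r^2}{p(-r)}\,dr\ge-\frac{V(s)}{\sqrt2\,\ell},\qquad V(s)=\int_0^{\min(s,1)}\sqrt{1-r^2}\,dr.$$
The function $V$ is concave and $V(0)=0$, so $V(r)/r$ is non-increasing. Therefore
$$\frac{\int_s^\ell V(r)\,dr}{\int_s^\ell r\,dr}\le\frac2{\ell^2}\int_0^\ell V(r)\,dr=\frac2{\ell^2}\Big(\frac{\pi\ell}4-\frac13\Big).$$
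By (3.1),
$$Q\ge1-\frac1{\sqrt2}\Big(\frac\pi{2\ell^2}-\frac2{3\ell^3}\Big).$$
The bracket is decreasing for $\ell\ge1$, and at $\ell=6/5$ it is less than $0.706<1/\sqrt2$. This proves (3.3) in this case.

Suppose now that $1<\ell\le6/5$. The descending lap has $w\ge0$ at its zero, and hence $w>0$ at level $-1$. While $u<-1$ the function $w$ decreases. At each level below $-1$ it is therefore at least as large on the descent as on the ascent. By (2.7), the same holds for $p$. The total decrease of $w$ while $u<-1$ is thus at most
$$2\kappa\int_1^\ell\frac{\sqrt2\,(s^2-1)}{\sqrt{\ell^2-s^2}}\,ds\le\sqrt{2(\ell+1)}\int_1^\ell\frac{s-1}{\sqrt{\ell-s}}\,ds=\frac43\sqrt{2(\ell^2-1)}\,(\ell-1)\le\frac43(\ell-1).$$
Between the levels $-1$ and $0$, $w$ increases again. Hence $w\ge-\frac43(\ell-1)$ on the negative part of the ascending lap, and (3.1) gives
$$Q\ge1-\frac{8(\ell-1)}{3\ell}=\frac{8-5\ell}{3\ell}.$$
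For $1<\ell\le6/5$ this yields $Q\ge5/9$ and $\ell^2Q\ge4/5$. ∎

**Lemma 3.4.** *Let an admissible or symmetric descending lap end at a minimum $-\ell<0$. If $\ell>1$, assume the hypotheses of Lemma 3.3. Then the next lap is admissible or symmetric. If $\alpha$ is its bias, the increase of $H$ along it is at least*
$$\frac{\kappa\,\ell^3\,\alpha}{3\max p}. \tag{3.4}$$

**Proof.** We show that, unless the lap is symmetric, it crosses zero with $\alpha>0$, passes through level $\ell$, and satisfies
$$D(s)\ge\frac{\alpha s}2\qquad\text{for }0\le s\le\ell. \tag{3.5}$$

Let $\ell\le1$. By (2.2), $w$ is positive at the minimum and continues to increase while $u<1$. By (2.7) and Lemma 2.1(ii), the lap passes through level $\ell$ and has $Q\ge1$. Moreover $\alpha=w[0]>0$ and $D(s)=2\int_{-s}^sw[r]\,dr\ge2\alpha s$.

Let $\ell>1$ and $\alpha>0$. Consider a maximal interval $(0,s_1)\subset(0,\ell)$ on which $D$ is defined and positive. By (2.6),
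$$D''(s)=-\frac{2\kappa(1-s^2)\,D(s)}{p(s)\,p(-s)\,(p(s)+p(-s))}. \tag{3.6}$$
For $s<\min(s_1,1)$ the function $D$ is concave, so $D(s)\le4\alpha s$. In this range (3.3) gives
$$p(s)^2>p(-s)^2\ge\ell^2Q\,(1-s^2)\ge\tfrac{18}{25}(1-s^2).$$
Since $\kappa(25/18)^{3/2}<7/8$, we obtain
$$D'(s)\ge4\alpha\Big(1-\frac78\int_0^1\frac{r\,dr}{\sqrt{1-r^2}}\Big)=\frac\alpha2.$$
For $1\le s<s_1$, (3.6) gives $D''\ge0$. Thus $\psi(s)\ge D(s)\ge\alpha s/2$ on all of $(0,s_1)$. The lap therefore passes through level $s_1$, and $D(s_1)>0$. By maximality $s_1=\ell$, and (3.5) holds.

In both cases (3.2) gives $H[\ell]>H[-\ell]>0$. By Lemma 2.1(iii) the lap is regular, with $M>\ell$. Condition (A3) holds by Lemma 3.3 or because $Q\ge1$, so the lap is admissible. Finally, $p(r)-p(-r)\ge D(r)/(2\max p)$, and $H$ increases above level $\ell$. Hence (3.4) follows from (3.2) and (3.5). ∎

### 3.3 Proof of Proposition 3.1

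Regularity and (A1) are open conditions, and so is (A3) by the continuity of $Q$. Condition (A2) is clearly open if $m\ne0$. If $m=0$, a nearby lap that crosses zero does so close to its minimum, where $u''>0$. This proves (i).

For (ii), let $P_k\to P$ be turning points that issue admissible laps. If $P$ is a positive maximum, its lap cannot cross zero with negative bias, since that is an open condition. Lemma 3.2 then applies.

Let $P$ be a minimum of height $m$. If $m\ge0$ we use Lemma 2.1(iii), and if $-1\le m<0$ we use Lemma 3.4. Suppose that $m=-\ell<-1$, and let $-\ell_k$ be the height of $P_k$. For large $k$, (A3) gives
$$u'\ge\sqrt{(\ell_k^2-u^2)/2}$$
on the negative part of the lap from $P_k$. This part therefore has length at most $\pi/\sqrt2$, and the solutions are bounded in $C^3$ on it, uniformly in $k$. Passing to the limit, the solution from $P$ is non-decreasing and satisfies $u'\ge\sqrt{(\ell^2-u^2)/2}$ until it reaches zero, where $u''\ge0$. It leaves level $-\ell$ at once, since $P$ is a turning point. So the hypotheses of Lemma 3.3 hold, and Lemma 3.4 applies. ∎

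## 4 Shooting argument for $\kappa\ge1/2$

This section uses only Section 2. Its aim is the following.

**Proposition 4.1.** *Let $\kappa\ge1/2$. There are $\sigma\in(0,\sigma_0]$ and $x_*>0$ such that $u_\sigma>0$ on $(-\infty,x_*)$, $u_\sigma(x_*)=u_\sigma''(x_*)=0$ and $u_\sigma'(x_*)<0$.*

We first study a solution that touches zero from above.

**Lemma 4.2.** *Let $\kappa\ge1/2$. Suppose that $u_\sigma\ge0$ on $(-\infty,x_0]$ and that $x_0$ is a turning point with $u_\sigma(x_0)=0$. Then the lap issuing from $x_0$ is regular, and the lap after it crosses zero with negative bias.*

**Proof.** The first lap is ascending, and it is regular by Lemma 2.1(iii). We denote its maximum by $1+h$ and show that $h>6/5$.

Let $b=u_\sigma''(x_0)$. Since $u_\sigma+1\ge1$ on $(-\infty,x_0]$, (2.4) and (2.9) give $Z(x_0)\le\Phi(x_0)/2$, that is, $1+\nu^2-b\le b-\frac12$. From $\nu^3+\nu\ge1$ we have $\nu>0.68$, and so
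$$b\ge\frac34+\frac{\nu^2}2>0.98. \tag{4.1}$$

Below level $1$ the function $w$ increases from $b$, and
$$\psi(s)=2\int_0^sw[r]\,dr-s^2\ge2bs-s^2.$$
Hence the lap passes through level $1$. Put $w_1=w[1]$ and $d=w_1-b$. Since $\psi(s)\le2w_1s$ on $[0,1]$,
$$d=\kappa\int_0^1\frac{1-s^2}{p(s)}\,ds\ge\frac{8\kappa}{5\sqrt{2w_1}}. \tag{4.2}$$
If $w_1\le1.44$, this would give $d>0.47$ and then $w_1>1.45$. Therefore $a:=u''[1]=w_1-1$ satisfies
$$a>0.44,\qquad d<a+0.02. \tag{4.3}$$

Next we bound $\psi(1)$ from below. We have $w[1/2]>1$, for otherwise $p\le1$ on $[0,1/2]$ and $w[1/2]\ge b+\frac{11}{24}\kappa>1$. Together with (4.1), this shows that $w[s]>s$ on $[0,1]$, so $p$ is increasing there. We apply Chebyshev's integral inequality to the decreasing functions $1-s$ and $1/p(s)$, with weight $1-s^2$. The weighted mean of $1-s$ is $5/8$, so
$$\psi(1)=2b-1+2\kappa\int_0^1\frac{(1-s)(1-s^2)}{p(s)}\,ds\ge2b-1+\frac54d=w_1+\frac{3b+w_1}4-1>w_1.$$

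On $[1,1+h]$ the function $\psi$ is concave by (2.6), so $\psi(1+z)\ge w_1(1-z/h)$. Taylor's formula and $\psi(1+h)=0$ give
$$\psi(1)+2ah=h^2+2\kappa\int_0^h\frac{(h-z)z(2+z)}{p(1+z)}\,dz\le h^2+\frac{2\kappa}{\sqrt{w_1}}\,h^3\Big(\frac8{15}+\frac{16h}{105}\Big).$$
We divide by $h$ and use (4.2) to get
$$\frac{1+a}h+2a\le h+\frac{5\sqrt2}4\,d\,h^2\Big(\frac8{15}+\frac{16h}{105}\Big).$$
The left-hand side decreases in $h$ and the right-hand side increases. If $h\le6/5$, the inequality would thus hold with $6/5$ in place of $h$, giving
$$\tfrac56+\tfrac{17}6a\le1.2+1.83\,(a+0.02).$$
This implies $a<0.41$, contrary to (4.3). Hence $h>6/5$.

Since $\nu>2/3$, we have $\frac\pi2\nu\sqrt{1+\nu^2}>\frac54$. The left-hand side of (2.10) therefore exceeds
$$1+\nu^2+\frac{11}{25}\cdot\frac{13}9+\frac95>1+\nu^2+\frac94>1+\nu^2+\frac1{\nu^2}.$$
So (2.10) fails. By Lemma 2.2, $u''<0$ on the following descending lap as long as $u\ge0$. That lap therefore crosses zero with negative bias. ∎

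**Proof of Proposition 4.1.** We first note that the laps of a given $u_\sigma$ cannot all be positive. If they were, $u_\sigma$ would be bounded on them by Lemma 2.2, and $H\ge H(0)>0$ would prevent turning points from accumulating at a finite point. The orbit would then be bounded and positive on $[0,\infty)$. On its $\omega$-limit set $H$ would be a positive constant, so that $uu'^2\equiv0$ there. This set would consist of equilibria, where $H=0$, which is a contradiction.

Let $N$ be the least integer such that the $N$-th lap of some $u_\sigma$ is not positive. Its initial point depends continuously on $\sigma\in(0,\sigma_0]$. By Lemma 2.1(iii) it is a descending lap. The set of $\sigma$ for which it is positive is open, and contains all small $\sigma$ by (2.8). Let $\sigma_1$ be the least element of the complement.

At $\sigma_1$ the $N$-th lap does not cross zero, since crossing zero is an open condition. It is therefore regular with $m=0$. For all $\sigma\in(0,\sigma_1]$ the laps $N$ and $N+1$ are regular, so the initial maximum of lap $N+2$ depends continuously on $\sigma$.

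Let $I_+$ be the set of $\sigma\in(0,\sigma_1]$ for which $u''$ vanishes at a positive level of lap $N+2$. Let $I_-$ be the set for which this lap crosses zero with negative bias. By Lemma 2.1(i), while $u\ge0$ every zero of $u''$ on this lap has $u'''>0$. Hence $I_+$ and $I_-$ are relatively open and disjoint. Small $\sigma$ belong to $I_+$ by (2.8), and $\sigma_1\in I_-$ by Lemma 4.2.

By connectedness, some $\sigma\in(0,\sigma_1)$ belongs to neither set. For this $\sigma$ the first $N+1$ laps are positive, and $u''<0$ at all positive levels of lap $N+2$. That lap crosses zero with non-positive bias, and the bias is zero because $\sigma\notin I_-$. ∎

## 5 Oscillatory solutions

In this section we exclude solutions that oscillate forever with positive bias.

**Proposition 5.1.** *Let $\kappa\le1/2$ and $\sigma\in(0,\sigma_0]$. Then $u_\sigma$ has a lap that is not admissible.*

We argue by contradiction and assume, for the rest of the section, that all laps of $u_\sigma$ are admissible. Let $M_j$ be its successive maxima for $x\ge0$, and let $m_j$ be the minimum between $M_j$ and $M_{j+1}$. Let $H_j^+$ and $H_j^-$ be the values of $H$ at $M_j$ and $m_j$. By (2.3) and Lemmas 3.2 and 3.4,
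$$0<H_j^+<H_j^-<H_{j+1}^+.$$
An admissible descending lap has an inflection point at a positive level. By Lemma 2.2, the sequences $M_j$ and $H_j^+$ are therefore bounded, and so is $m_j$ by (A1). In particular
$$H_j^\pm\nearrow\beta_*^2\qquad\text{for some }\beta_*>0. \tag{5.1}$$
If $m_j<0$, we let $X_j>0$ be the bias of the lap from $M_j$ to $m_j$, and $Y_j>0$ that of the lap from $m_j$ to $M_{j+1}$.

**Lemma 5.2.** *We have $\limsup m_j<0$, $X_j\to0$ and $Y_j\to0$. There is $c_0>0$ such that, for large $j$,*
$$H_{j+1}^+-H_j^-\ge c_0Y_j. \tag{5.2}$$
*Suppose that $M_j\to M_*$ along a subsequence. Then $m_j\to-M_*$ and $M_{j+1}\to M_*$ along it. The solution $U$ through $(M_*,0,-\beta_*)$ is periodic, and all its laps are symmetric. Moreover $M_*>1$, and the ascending laps of $U$ satisfy (3.3) with $\ell=M_*$.*

**Proof.** Let $M_j\to M_*\ge0$ along a subsequence. The solution through $(0,0,-\beta_*)$ has $u<0$ and $u''<0$ just after its initial point. If $M_*=0$, the laps from $M_j$ would thus eventually cross zero with negative bias. Hence $M_*>0$.

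By Proposition 3.1(ii), the lap from $(M_*,0,-\beta_*)$ is admissible or symmetric. In particular it is regular, so its final point is the limit of the minima $m_j$. By (5.1), $H$ has the same value at its two ends. By Lemma 3.2 it is symmetric. Thus $m_j\to-M_*$ and $X_j\to0$ along the subsequence. Every subsequence of $M_j$ has a convergent subsequence, so $\limsup m_j<0$ and $X_j\to0$ for the whole sequence.

On an ascending lap $H$ is largest at one of the ends, by (2.3). Hence $u$ and $H$ are bounded above uniformly on these laps, $u$ is also bounded below, and the definition of $H$ then bounds $u'$. Now (3.4) gives (5.2), and (5.1) gives $Y_j\to0$.

We return to the subsequence. By Proposition 3.1(ii), the lap from $(-M_*,0,\beta_*)$ is admissible or symmetric. Its bias is $\lim Y_j=0$, so it is symmetric and ends at $(M_*,0,-\beta_*)$. Therefore $M_{j+1}\to M_*$ and $U$ is periodic.

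Integrating (2.2) over a period shows that $U^2$ has mean $1$, so $M_*>1$. Passing to the limit in (A3) gives $Q\ge1/2$ for $U$, and Lemma 3.3 gives (3.3). ∎

**Proof of Proposition 5.1.** Since $X_j$ is positive and tends to zero, there are infinitely many $j$ with
$$X_{j+1}\le X_j. \tag{5.3}$$
We restrict $j$ to a subsequence of these along which $M_j\to M_*$, and take $U$ from Lemma 5.2.

For $(M,\beta)$ near $(M_*,\beta_*)$, consider the solution through the maximum $(M,0,-\beta)$. Let $X(M,\beta)$ be the value of $u''$ at its next zero, and $Y(M,\beta)$ the value of $u''$ at its previous zero. Both functions are smooth and vanish at $(M_*,\beta_*)$. By Lemma A.1 they are local coordinates, and there are $A>0$ and $B\in\mathbb R$ such that
$$\beta_*^2-\beta^2=AX+BY+O(X^2+Y^2). \tag{5.4}$$

The maximum $M_{j+1}$ has coordinates $(X_{j+1},Y_j)$. The reflection of the minimum $m_j$ is a maximum with coordinates $(-X_j,-Y_j)$. Both points tend to $(M_*,0,-\beta_*)$. Applying (5.4) to them, and using (5.1) and (5.2), we find
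$$0<\beta_*^2-H_{j+1}^+=AX_{j+1}+BY_j+O(X_{j+1}^2+Y_j^2), \tag{5.5}$$
$$c_0Y_j\le\beta_*^2-H_j^-=-AX_j-BY_j+O(X_j^2+Y_j^2). \tag{5.6}$$
As $A>0$, (5.6) implies $X_j=O(Y_j)$. By (5.3), also $X_{j+1}=O(Y_j)$. Adding (5.5) and (5.6), we obtain
$$c_0Y_j\le A(X_{j+1}-X_j)+CY_j^2\le CY_j^2.$$
This is impossible, because $Y_j>0$ and $Y_j\to0$. ∎

## 6 Shooting argument for $\kappa\le1/2$

We can now treat the remaining values of $\kappa$.

**Proposition 6.1.** *Let $\kappa\le1/2$. Among the solutions $u_\sigma$, $\sigma\in(0,\sigma_0]$, there is one with a symmetric descending lap and one with a symmetric ascending lap.*

**Proof.** By Proposition 5.1 there is a least integer $N$ such that the $N$-th lap of some $u_\sigma$ is not admissible. By the choice of $\sigma_0$ we have $N\ge2$. The first $N-1$ laps are admissible for all $\sigma$, so the initial point of the $N$-th lap depends continuously on $\sigma$.

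The set of $\sigma$ for which the $N$-th lap is admissible is open by Proposition 3.1(i), and contains all small $\sigma$ by (2.8). Let $\sigma_1$ be the least element of its complement. By Proposition 3.1(ii), the $N$-th lap of $u_{\sigma_1}$ is symmetric.

For every $\sigma\in(0,\sigma_1]$ the $N$-th lap is admissible or symmetric. Hence lap $N+1$ is defined, and its initial point depends continuously on $\sigma$. This lap is admissible for small $\sigma$. At $\sigma_1$ it is the reflection of the admissible lap $N-1$, so it has $M+m<0$ and is not admissible.

Let $\sigma_2\in(0,\sigma_1]$ be the least parameter for which lap $N+1$ is not admissible. By Proposition 3.1(ii), that lap is symmetric at $\sigma_2$. Laps $N$ and $N+1$ have opposite directions, which completes the proof. ∎

**Proof of Theorem 1.1.** Suppose that $u_\sigma(x_*)=u_\sigma''(x_*)=0$. Then $u_\sigma$ is odd about $x_*$. It is therefore defined on $\mathbb R$ and tends exponentially to $\mp1$ as $x\to\pm\infty$. Thus $y(x)=\sqrt2\,c\,u_\sigma(x_*+x)$ is an odd solution of (1.1)–(1.2).

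If $c\ge1/\sqrt2$, Proposition 4.1 gives such a solution with $y>0$ on $(-\infty,0)$ and $y'(0)<0$. If $c\le1/\sqrt2$, Proposition 6.1 gives one with $y'(0)<0$ and one with $y'(0)>0$. ∎

**Proof of Corollary 1.2.** Put $\bar v=(v_-+v_+)/2$ and $c=(v_--v_+)/(2\sqrt2)$, and let $y$ be an odd front. Then $v=\bar v+y(x-\bar vt)$ is the required wave. For any $c>0$, the function $\varphi=-c^2t+\int_0^xy$ is even in $x$ and equals $-c^2t-\sqrt2\,c\,|x|+\text{const}+o(1)$ as $|x|\to\infty$. ∎

## Appendix A Analysis of the linearised equation

We prove the expansion (5.4). Let $\kappa\le1/2$, and let $U$ be the periodic solution of Lemma 5.2. We translate it so that $U(0)=U(L)=0$ and $U>0$ on $(0,L)$, with its maximum at $x_1$. Then $U''(0)=U''(L)=0$.

By oddness, $U'^2\ge Q(M_*^2-U^2)$ on $[0,x_1]$. Hence (3.3) gives
$$x_1\le\frac\pi{\sqrt2},\qquad q_*:=U'(0)\ge\sqrt{\frac{18}{25}}>\frac56. \tag{A.1}$$
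On $[x_1,L]$ we have $H>0$, so $U'''>0$ at each zero of $U''$ there, by Lemma 2.1(i). Since $U''(L)=0$, it follows that
$$U'<0\quad\text{and}\quad U''\le0\qquad\text{on }(x_1,L]. \tag{A.2}$$

**Lemma A.1.** *The functions $X$ and $Y$ of Section 5 have linearly independent differentials at $(M_*,\beta_*)$. At that point $-d(\beta^2)=A\,dX+B\,dY$ with $A>0$.*

**Proof.** Let $q$ be the value of $u'$ at the zero preceding the maximum. The map $(M,\beta)\mapsto(q,Y)$ is a Poincaré map between transversal sections, so $(q,Y)$ are local coordinates. It suffices to show that, at $(q_*,0)$,
$$\frac{\partial(\beta^2)}{\partial q}>0\qquad\text{and}\qquad\frac{\partial X}{\partial q}<0. \tag{A.3}$$
We may then take $A=-\partial_q(\beta^2)/\partial_qX$.

The derivative $e=\partial_qu$ solves
$$e'''+e'+2\kappa Ue=0,\qquad e(0)=e''(0)=0,\quad e'(0)=1.$$
Put
$$n=U'e'-U''e,\qquad k=U''e''-U'''e'.$$
Then $n'=U'e''-U'''e$. The maximum moves at rate $-e'/U''$ as $q$ varies, and the following zero moves at rate $-e/U'$. Therefore
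$$\frac{\partial(\beta^2)}{\partial q}=2k(x_1),\qquad\frac{\partial X}{\partial q}=\frac{n'(L)}{U'(L)}. \tag{A.4}$$
Direct computation gives the identities
$$n''+n=k,\qquad k'=2\kappa Un, \tag{A.5}$$
$$U'''n-U''n'+U'k=0, \tag{A.6}$$
$$(U''n-U'n'+Uk)'=\kappa(1+U^2)\,n. \tag{A.7}$$
The initial values are $n(0)=q_*$, $n'(0)=0$ and $k(0)=q_*-\kappa>0$.

We claim that $n>0$ on $[0,L]$. Suppose that $n$ has a first zero $x_2\le L$. By (A.5), $k\ge q_*-\kappa>0$ on $[0,x_2]$.

If $x_2\le x_1$, then $x_2<\pi$ and $\cos x_2\ge\cos(\pi/\sqrt2)>-2/3$. By (A.5) and (A.1),
$$n(x_2)=q_*\cos x_2+\int_0^{x_2}\sin(x_2-r)\,k(r)\,dr\ge q_*-\kappa(1-\cos x_2)>q_*-\frac56>0,$$
which is a contradiction.

If $x_2>x_1$, then $n'(x_2)\le0$ and (A.2) give $U''n'\ge0$ at $x_2$. But (A.6) gives $U''n'=U'k<0$ there. This proves the claim.

It follows that $k(x_1)>0$. Integrating (A.7) over $[0,L]$, we also get
$$-U'(L)\,n'(L)=\kappa\int_0^L(1+U^2)\,n\,dx>0.$$
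By (A.4), these two inequalities prove (A.3). ∎

## References

[1] P. G. Barrientos, S. Ibáñez and J. Á. Rodríguez. Heteroclinic cycles arising in generic unfoldings of nilpotent singularities. *J. Dynam. Differential Equations* 23 (2011), 999–1028.

[2] C. M. Cuesta and J. J. L. Velázquez. Existence of solutions describing accumulation in a thin-film flow. *SIAM J. Appl. Dyn. Syst.* 13 (2014), 47–93.

[3] F. Dumortier, S. Ibáñez and H. Kokubu. Cocoon bifurcation in three-dimensional reversible vector fields. *Nonlinearity* 19 (2006), 305–328.

[4] B. Gidas, W.-M. Ni and L. Nirenberg. Symmetry and related properties via the maximum principle. *Comm. Math. Phys.* 68 (1979), 209–243.

[5] S. Ibáñez and J. A. Rodríguez. Shil'nikov configurations in any generic unfolding of the nilpotent singularity of codimension three on $\mathbb R^3$. *J. Differential Equations* 208 (2005), 147–175.

[6] J. Jones, W. C. Troy and A. D. MacGillivary. Steady solutions of the Kuramoto–Sivashinsky equation for small wave speed. *J. Differential Equations* 96 (1992), 28–55.

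[7] H. Kokubu, D. Wilczak and P. Zgliczyński. Rigorous verification of cocoon bifurcations in the Michelson system. *Nonlinearity* 20 (2007), 2147–2174.

[8] N. Kopell and L. N. Howard. Bifurcations and trajectories joining critical points. *Adv. Math.* 18 (1975), 306–358.

[9] Y. Kuramoto and T. Tsuzuki. Persistent propagation of concentration waves in dissipative media far from thermal equilibrium. *Progr. Theoret. Phys.* 55 (1976), 356–369.

[10] Y.-T. Lau. The "cocoon" bifurcations in three-dimensional systems with two fixed points. *Internat. J. Bifur. Chaos* 2 (1992), 543–558.

[11] A. C. Lazer. The behavior of solutions of the differential equation $y'''+p(x)y'+q(x)y=0$. *Pacific J. Math.* 17 (1966), 435–466.

[12] C. K. McCord. Uniqueness of connecting orbits in the equation $Y^{(3)}=Y^2-1$. *J. Math. Anal. Appl.* 114 (1986), 584–592.

[13] D. Michelson. Steady solutions of the Kuramoto–Sivashinsky equation. *Physica D* 19 (1986), 89–111.

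[14] L. A. Peletier and W. C. Troy. *Spatial Patterns: Higher Order Models in Physics and Mechanics.* Birkhäuser, Boston, 2001.

[15] S. V. Raghavan, J. B. McLeod and W. C. Troy. A singular perturbation problem arising from the Kuramoto–Sivashinsky equation. *Differential Integral Equations* 10 (1997), 1–36.

[16] G. I. Sivashinsky. Nonlinear analysis of hydrodynamic instability in laminar flames I. *Acta Astronautica* 4 (1977), 1177–1206.

[17] W. C. Troy. The existence of steady solutions of the Kuramoto–Sivashinsky equation. *J. Differential Equations* 82 (1989), 269–313.

[18] D. Wilczak. Symmetric heteroclinic connections in the Michelson system: a computer assisted proof. *SIAM J. Appl. Dyn. Syst.* 4 (2005), 489–514.

[19] D. Wilczak. The existence of Shilnikov homoclinic orbits in the Michelson system: a computer assisted proof. *Found. Comput. Math.* 6 (2006), 495–535.
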